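\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plain]{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}

\title{Eliciting Necessarily Pareto Optimal Matchings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of matching $n$ agents to $n$ objects when preferences can only be learned by asking an agent for her next-best object. Hosseini, Menon, Shah, and Sikdar showed that a necessarily Pareto optimal matching can be elicited with competitive ratio $2(\sqrt n+1)$, and that every online algorithm has ratio $\Omega(\sqrt n)$. We give short, self-contained proofs of both bounds. The upper bound uses two rounds of queries and one counting inequality, and it improves the ratio to $\lfloor\sqrt n\rfloor+1$. The lower bound uses one fixed profile and one averaging step. As a by-product, we show that the optimal ratio is $(1+o(1))\sqrt n$.
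\end{abstract}

\section{Introduction}\label{sec:intro}

Assigning indivisible objects to agents, one object each, is a basic problem in resource allocation~\cite{HZ79}. Consider an instructor who has to distribute project topics among students. A student can easily name a few favorite topics, but ranking all of them takes effort. The instructor would therefore like to stop asking as soon as some matching is Pareto optimal however the students' lists continue. Such a matching is called \emph{necessarily Pareto optimal} (NPO).

Hosseini, Menon, Shah, and Sikdar~\cite{HMSS21} compare the number of queries that an online algorithm makes with the smallest number that would have sufficed in hindsight. Their main result is that the best achievable ratio is $\Theta(\sqrt n)$. Their upper bound analyzes an adaptive rule for switching between two phases of queries, and their lower bound combines an adaptive adversary with a charging scheme. This leads to the following question.

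\begin{quote}
\emph{Is there a more direct explanation of why the competitive ratio of eliciting an NPO matching grows as $\sqrt n$?}
\end{quote}

\subsection{Our Results}

We reprove both halves of the main result of~\cite{HMSS21} (Theorems~3 and~4 in the arXiv version), without assuming any statement from that paper.

For the lower bound (Theorem~\ref{thm:lower}), we let the algorithm run to completion on one fixed profile. We then pick $\lfloor\sqrt n\rfloor$ consecutive agents who received few queries, and edit the unread parts of their lists so that the instance becomes cheap in hindsight. This replaces the parametrized family of instances, the adaptive adversary, and the charging scheme. It gives the same asymptotic constant as the original proof and does not need $n$ to be a square.

For the upper bound (Theorem~\ref{thm:upper}), we observe that no switching rule is needed: the algorithm can always switch at depth $\lfloor\sqrt n\rfloor$. The original analysis bounds the optimal algorithm's queries at every depth, sums these bounds, and distinguishes cases according to the switching time. Ours counts the expensive pairs in a single matching. The ratio drops from $2(\sqrt n+1)$ to $\lfloor\sqrt n\rfloor+1$.

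Section~\ref{sec:npo} contains the whole proof. Section~\ref{sec:sharp} is a supplement, which shows that the ratio $\lfloor\sqrt n\rfloor+1$ is optimal up to an additive $O(\log n)$. The bounds in~\cite{HMSS21} leave an asymptotic gap of a factor of $6$.

\subsection{Related Work}

The closest work is~\cite{HMSS21}, and we keep three of its ideas. The first is the criterion for the existence of an NPO matching (their Theorem~2). Our Lemma~\ref{lem:npo} proves it by their argument, with its two cases merged. The second is to query everyone first and only unmatched agents afterwards; our inequality~\eqref{eq:opt} is a single-depth counterpart of their Claim~3. The third is to make about $\sqrt n$ objects unpopular with all but a few agents. Altering the part of an input that an algorithm has not read is a standard device in query complexity.

Peters~\cite{Pet22} shows that the optimal ratio for necessarily rank-maximal matchings, which we do not consider here, is $3/2$. He also studies NPO matchings under stronger queries, where he likewise bounds the optimum by counting agents who must receive objects far down their lists. Shah and Yu~\cite{SY26} bring next-best queries to voting. Both papers quote the $\Theta(\sqrt n)$ bound from~\cite{HMSS21}, and we know of no other proof of it.

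\section{Preliminaries}\label{sec:prelims}

There are agents $a_1,\dots,a_n$ and objects $o_1,\dots,o_n$, where $n\ge2$. A \emph{profile} $R$ gives each agent a strict ranking of all objects, with rank $1$ being the best. A \emph{partial matching} is a set of agent--object pairs in which no agent or object is repeated, and a \emph{matching} is a partial matching of size $n$. The \emph{rank} of a pair $(a,o)$ is the position of $o$ in the ranking of $a$. The \emph{weight} of a partial matching is the sum of the ranks of its pairs.

A matching $M$ is \emph{Pareto optimal} if no matching $M'\ne M$ is at least as good as $M$ for every agent. Since rankings are strict, this is the usual notion.

\subsection{Partial preferences}

A \emph{partial profile} $P$ specifies a prefix, possibly empty, of each agent's ranking. A \emph{completion} of $P$ is a profile whose rankings begin with these prefixes. A pair $(a,o)$ is \emph{revealed} if $o$ lies in the prefix of $a$, and a partial matching is revealed if all of its pairs are.

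\begin{definition}[necessary Pareto optimality]
A matching is NPO for $P$ if it is Pareto optimal in every completion of $P$.
\end{definition}

\subsection{Query model and elicitation}

A \emph{next-best query} extends the known prefix of one agent by one object. An \emph{online algorithm} starts with empty prefixes, acts deterministically on the answers it has received, and ends by returning a matching that is NPO for the elicited partial profile. We write $\ALG(R)$ for the number of queries it makes on $R$, and $\OPT(R)$ for the least number of queries to $R$ after which an NPO matching exists. The algorithm is \emph{$\alpha$-competitive} if $\ALG(R)\le\alpha\cdot\OPT(R)$ for every profile $R$.

\section{Necessarily Pareto optimal matchings}\label{sec:npo}

In Section~\ref{sec:exist} we express $\OPT$ as the weight of a partial matching. In Section~\ref{sec:elicit} we use this to prove the lower bound and then the upper bound.

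\subsection{When an NPO matching exists}\label{sec:exist}

\begin{lemma}\label{lem:npo}
A partial profile has an NPO matching exactly when some partial matching of size $n-1$ is revealed, and in that case one can be found in polynomial time. Consequently, $\OPT(R)$ is the minimum weight under $R$ of a partial matching of size $n-1$.
\end{lemma}

\begin{proof}
($\Rightarrow$) Suppose a matching gives two agents objects they have not revealed. There is a completion in which each of the two ranks her own object last, and there both gain by swapping. So an NPO matching has at least $n-1$ revealed pairs.

($\Leftarrow$) Fix a set $A$ of $n-1$ agents who can be matched to objects they have revealed. Choose a minimum-weight way of doing so, and give the remaining object to the remaining agent. The resulting matching $M$ can be computed in polynomial time by the Hungarian method~\cite{Mun57}. Suppose that, in some completion, $M'$ is at least as good as $M$ for everyone. Then $M'$ gives each agent in $A$ a revealed object of no larger rank. By minimality, none of these ranks is smaller. Thus $M'$ agrees with $M$ on $A$, and hence $M'=M$.

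The formula for $\OPT$ follows because the number of queries needed to reveal a given partial matching is its weight.
\end{proof}

\subsection{Eliciting an NPO matching}\label{sec:elicit}

We begin with the lower bound. If everyone ranks the same $k\approx\sqrt n$ objects last, an algorithm has to make $T=\Omega(kn)$ queries. Some $k$ consecutive agents receive at most $T/k$ of them. For all the algorithm knows, each of these agents was about to name a different one of the unpopular objects, in which case $O(n)+T/k$ queries would have sufficed.

\begin{theorem}\label{thm:lower}
Every $\alpha$-competitive online algorithm for eliciting an NPO matching with next-best queries has $\alpha\ge(1/3-o(1))\sqrt n$.
\end{theorem}

\begin{proof}
Let $n\ge4$ and $k=\lfloor\sqrt n\rfloor$. Call $o_1,\dots,o_{n-k}$ \emph{good} and the other $k$ objects \emph{bad}. Fix a profile $R$ in which the ranking of each $a_i$ begins with those of $o_{i-k}$ and $o_i$ that exist and are good, and ends with the bad objects. Suppose that on $R$ the algorithm makes $q_i$ queries to $a_i$, and $T$ queries in total. By Lemma~\ref{lem:npo}, at least $k-1$ distinct agents reveal a bad object, so $T\ge(k-1)(n-k+1)$.

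As $k^2\le n$, there are $k$ disjoint sets of $k$ consecutive agents. One of them, $W=\{a_{s+1},\dots,a_{s+k}\}$, receives at most $T/k$ queries. Let $M$ be a matching that gives the bad objects to $W$ and the good objects to the other agents in order:
\[
M(a_i)=o_i\quad\text{for } i\le s,\qquad M(a_i)=o_{i-k}\quad\text{for } i>s+k.
\]
For each $a_i\in W$ who has not revealed $M(a_i)$, move this object up to position $q_i+1$ of her ranking, and call the new profile $R'$. No answer has changed, so $\ALG(R')=T$. Under $R'$, the rank of $M(a_i)$ is at most $q_i+1$ for $a_i\in W$ and at most $2$ otherwise. Lemma~\ref{lem:npo} gives $\OPT(R')\le 2n+T/k$, and therefore
\[
\frac1\alpha\le\frac{\OPT(R')}{T}\le\frac{2n}{(k-1)(n-k+1)}+\frac1k=\frac{3+o(1)}{\sqrt n}.\qedhere
\]
\end{proof}

For the upper bound, Algorithm~\ref{alg:two} reads every list to depth $k\approx\sqrt n$ and then reads a few lists to the end. Each list that it finishes costs about $k^2$ queries, but accounts for $k$ extra queries that the optimum must also make.

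\begin{algorithm}[ht]
\centering
\fbox{\begin{minipage}{0.94\linewidth}
\begin{algorithmic}[1]
\State Ask every agent for her top $k=\lfloor\sqrt n\rfloor$ objects.
\State Let $X$ be a largest revealed partial matching of size at most $n-1$, and let $d=n-1-|X|$.
\State Ask any $d$ of the agents not matched by $X$ for the rest of their rankings.
\State Return an NPO matching, using Lemma~\ref{lem:npo}.
\end{algorithmic}
\end{minipage}}
\caption{Eliciting an NPO matching in two rounds.}
\label{alg:two}
\end{algorithm}

\begin{theorem}\label{thm:upper}
Algorithm~\ref{alg:two} returns an NPO matching in polynomial time and is $(\lfloor\sqrt n\rfloor+1)$-competitive.
\end{theorem}

\begin{proof}
The $d$ agents of line~3 reveal every object, so $X$ extends to a revealed partial matching of size $n-1$ and line~4 succeeds. Lines~2 and~4 solve bipartite matching problems and take polynomial time.

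By the choice of $X$, any partial matching of size $n-1$ has at most $|X|$ pairs of rank at most $k$. It thus has at least $d$ pairs of rank at least $k+1$. Since every rank is at least $1$, Lemma~\ref{lem:npo} gives
\begin{equation}\label{eq:opt}
\OPT\ge n-1+kd.
\end{equation}
Now $k+1\le n\le k^2+2k$, so $nk\le(k+1)(n-1)$ and $n-k\le(k+1)k$. Hence
\[
\ALG=nk+(n-k)d\le(k+1)(n-1+kd)\le(k+1)\,\OPT.\qedhere
\]
\end{proof}

This completes the proof of the main result of~\cite{HMSS21}.

\begin{remark}
The same inequality recovers the guarantee $2(\sqrt n+1)$ for the particular algorithm of~\cite{HMSS21}. Let $d_t$ be the value of $d$ when depth $t$ is used in place of $k$. The proof of~\eqref{eq:opt} gives $\OPT\ge n-1+td_t$ for all $t$. Their algorithm queries everyone down to the first depth $m\ge1$ with $d_m<\min\{m,\sqrt n\}$. After that it queries only agents who are unmatched at that point, of whom there are at most $d_m+1$. (As in their analysis, matched agents stay matched.)

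The second phase costs at most $(\sqrt n+1)(n-1)\le(\sqrt n+1)\OPT$. The first costs $n+nt$, where $t=m-1$. If $t=0$, this is at most $2\,\OPT$. If $t\ge1$, then $d_t\ge\min\{t,\sqrt n\}$, so $\OPT\ge\max\{n,t\sqrt n\}$. In either case the first phase also costs at most $(\sqrt n+1)\OPT$.
\end{remark}

\section{The optimal leading constant}\label{sec:sharp}

We now refine the proof of Theorem~\ref{thm:lower} to remove the factor $1/3$. As in~\cite{HMSS21}, we split the agents into blocks with one bad object each. We arrange each block as a binary tree, so that any agent can take the bad object while nearly all the others keep their first choices.

\begin{theorem}\label{thm:sharp}
For $n\ge4$, every $\alpha$-competitive online algorithm for eliciting an NPO matching with next-best queries has $\alpha\ge\lfloor\sqrt n\rfloor-2\log_2n-2$.
\end{theorem}

\begin{proof}
Let $k=\lfloor\sqrt n\rfloor$. Split the agents and objects into $k$ blocks, each with at least $k$ agents and with as many objects as agents. In a block with $b$ agents, place one agent and one object at each node of a rooted binary tree with $b$ nodes and depth at most $\log_2b$. The $k$ objects at the roots are \emph{bad}. Fix a profile $R$ in which each agent's ranking begins with the object at her own node (unless it is bad), continues with the objects at the children of her node, and ends with the bad objects.

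Given any agent $v$ of a block, we can match the block as follows. Agent $v$ gets the root object. Every other agent on the path from the root to $v$ gets the object at the next node of this path. Everyone else gets the object at her own node. Among the agents other than $v$, at most $\log_2n$ then have rank $2$ or $3$, and the rest have rank $1$.

Run the algorithm on $R$, and let $T=\ALG(R)$. Let $v_j$ be a least-queried agent of block $j$, and let $x_j$ be the number of queries she receives. Number the blocks so that $x_k$ is the largest of these numbers, and put $S=x_1+\dots+x_{k-1}$. The first $x_j$ queries to each agent of block $j$, over all $j$, account for at least $k(S+x_k)$ queries. By Lemma~\ref{lem:npo}, at least $k-1$ agents reveal a bad object, and each of them receives at least $n-k+1-x_k$ further queries. Thus
\[
T\ge k(S+x_k)+(k-1)(n-k+1-x_k)\ge(k-1)(n-k+1+S).
\]

For each $j$, if $v_j$ has not revealed the bad object of her block, move it up to position $x_j+1$ of her ranking. The resulting profile $R'$ gives the same answers, so $\ALG(R')=T$. Match each block $j$ as above with $v=v_j$, and discard the pair containing $v_k$. By Lemma~\ref{lem:npo}, $\OPT(R')\le n+2k\log_2n+S$. Using $S\ge0$ and $k^2\le n$, we conclude that
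\[
\alpha\ge(k-1)\,\frac{n-k+1+S}{n+2k\log_2n+S}
\ge(k-1)\left(1-\frac{k(1+2\log_2n)}{n}\right)
\ge k-2\log_2n-2.\qedhere
\]
\end{proof}

\section{Discussion}\label{sec:disc}

By Theorems~\ref{thm:upper} and~\ref{thm:sharp}, the optimal competitive ratio is $(1+o(1))\sqrt n$, and two rounds of queries attain it. Further adaptivity can improve on the guarantee of Algorithm~\ref{alg:two} by at most an additive $O(\log n)$. We do not know whether this logarithmic term can be replaced by a constant.

Our lower bounds, like the one in~\cite{HMSS21}, concern deterministic algorithms, since the hard profile depends on the queries that were made. It would be interesting to determine how much randomization helps when the profile is fixed in advance and queries are counted in expectation.

\end{document}
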